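\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exe}[thm]{Example}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\bG}{\boldsymbol{G}_0}
\newcommand{\bV}{{\textstyle\bigwedge}}
\newcommand{\pp}[1]{(\!(#1)\!)}
\DeclareMathOperator{\nh}{NH}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\END}{END}
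\DeclareMathOperator{\HOM}{HOM}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\gdim}{gdim}
\DeclareMathOperator{\sdim}{sdim}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\pr}{pr}

\title{A short proof of the categorification of Verma modules for quantum $\slt$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the exact sequence of Naisse and Vaz that categorifies the
$\slt$-commutator for the superalgebras $A_n$, and of the resulting categorification of
Verma modules. The proof works over $\bZ$ and for every shift of the highest weight.
We also show that their uniqueness statement for 2-Verma modules needs an additional
hypothesis, and we prove a corrected form.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Naisse and Vaz categorified the Verma modules for quantum $\slt$, first with superrings
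built from infinite Grassmannians~\cite{NV1}, and then with an enlargement $A_n$ of the
nilHecke algebra~\cite{NV2}. The central result of~\cite{NV2} is that induction and
restriction along $A_n\subset A_{n+1}$ fit into an exact sequence
\[
0\to\F_{n-1}\E_{n-1}\to\E_n\F_n\to
q^{m-2n}\lambda\,\Q\oplus q^{2n-m}\lambda^{-1}\Pi\Q\to 0,
\]
and that the Grothendieck group is the Verma module $M(\lambda q^m)$. We reprove these
results as Theorems~\ref{thm:ses} and~\ref{thm:cat}.

\smallskip

The first map in the sequence adds a crossing. The difficulty lies in identifying its
cokernel as a \emph{bimodule}. In~\cite[\S3.1]{NV2}, following the approach of
Kang--Kashiwara~\cite{KK}, this is done by constructing left and right bases out of tight
floating dots, and then checking diagrammatically that the two resulting projections
agree. The construction was extended to other Cartan types in~\cite{NV3} and to tensor
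products in~\cite{DN}. In the Morita equivalent setting of~\cite{NV1} the projection is
given by explicit formulas on a basis. There are also geometric constructions, of the
categorified Verma module by Rouquier~\cite{R2} and of the algebras by
Maksimau--Stroppel~\cite{MS}.

\smallskip

Here we use a projection that is a bimodule map by construction. Write an element of
$A_{n+1}$ as a combination of permutations with rational coefficients, keep the
permutations that lie in $S_n$, and multiply by $\prod_{i\le n}(x_{n+1}-x_i)$. The result
has no denominators. Discarding its terms in $A_nx_{n+1}^p$ with $p<n$ gives the second
map of the sequence. Exactness follows from one triangular change of basis and a
comparison of ranks. No tight basis and no diagrammatic calculation is needed, and the
only results we quote are classical facts about the nilHecke algebra.

\smallskip

Several ingredients are borrowed. The embedding in a skew group algebra is due to
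Kostant--Kumar~\cite{KoKu}, and projecting onto a subgroup is the usual device from Mackey
theory. The crossing map and the use of coset representatives are as in~\cite{KK,NV2}.
Lemma~\ref{lem:tensor} is known from~\cite{AEHL,NV2} and is stated in this form
in~\cite{RV}; we include a short proof. Our contribution is the treatment of the cokernel
in Lemmas~\ref{lem:sigma} and~\ref{lem:mu}.

\begin{rem}
The uniqueness statement in~\cite[\S4]{NV2} does not hold as written
(Example~\ref{ex:counter}). Theorem~\ref{thm:unique} proves it under the injectivity and
finiteness hypotheses that the original argument uses, and without the projectivity
assumption. The method is the dimension count of~\cite{NV2}, which is modelled
on~\cite{CR,R1}, with an inequality in place of an equality.
\end{rem}

\section{The superalgebra $A_n$}

\subsection{Conventions and reminders}

All algebras and modules carry a $\bZ\times\bZ$-grading and a parity. We write
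$q^a\lambda^b$ for the shift up by $(a,b)$ and $\Pi$ for the parity shift, with the usual
sign rule on bimodules. Graded ranks and dimensions are series in $q$, $\lambda$ and
$\pi$, where $\pi$ records the parity and $\pi^2=1$. We put
$[n]=q^{n-1}+q^{n-3}+\dots+q^{1-n}$ and $[n]!=[n]\dotsm[1]$.

Let $\Pol_n=\bZ[x_1,\dots,x_n]$ with $\deg x_i=(2,0)$, and let $\Sym_n=\Pol_n^{S_n}$. The
nilHecke algebra $\nh_n$ is the algebra of operators on $\Pol_n$ generated by the $x_i$
and the Demazure operators
\begin{equation}\label{eq:T}
T_i=(x_i-x_{i+1})^{-1}(1-s_i),\qquad 1\le i<n.
\end{equation}
We use the following classical facts (see~\cite[\S4]{KoKu}, \cite[\S3]{L}
and~\cite[\S3.1]{R1}).
\begin{itemize}
\item[(N1)] The products $T_w$ along reduced expressions depend only on $w\in S_n$, and
form a basis of $\nh_n$ as a left and as a right $\Pol_n$-module. Formula~\eqref{eq:T}
embeds $\nh_n$ in the skew group algebra $\bQ(x_1,\dots,x_n)\rtimes S_n$.
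\item[(N2)] $\Pol_n$ is a free $\Sym_n$-module of graded rank $q^{n(n-1)/2}[n]!$, and
$\nh_n=\End_{\Sym_n}(\Pol_n)$.
\end{itemize}

\subsection{Definition and bases}

Fix $m\in\bZ$. Let $R_n=\Pol_n\otimes\bV(\omega_1,\dots,\omega_n)$, where $\omega_i$ is
odd of degree $(2m+2-2i,2)$. Extend $s_i$ to a ring automorphism of $R_n$ by
\[
s_i(\omega_i)=\omega_i+(x_i-x_{i+1})\omega_{i+1},\qquad
s_i(\omega_j)=\omega_j\quad(j\ne i).
\]
The superalgebra $A_n$ is the algebra of operators on $R_n$ generated by left
multiplication by $R_n$ and by the operators~\eqref{eq:T}. In the notation
of~\cite[\S3]{NV2} this is $A_n(m)$, and our $\omega_i$ is $\omega_i^{m+1}$. Writing
$\partial_i(r)$ for the value of $T_i$ on $r\in R_n$, we have in $A_n$
\begin{equation}\label{eq:leibniz}
T_i\,r=s_i(r)\,T_i+\partial_i(r).
\end{equation}

\begin{lem}\label{lem:tensor}
There are odd elements $y_j\in R_n$ of degree $(2m-2j,2)$, fixed by every $s_i$, such that
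\[
R_n=\Pol_n\otimes\bV(y_0,\dots,y_{n-1}),\qquad
A_n=\nh_n\otimes\bV(y_0,\dots,y_{n-1}).
\]
\end{lem}

\begin{proof}
Define the $y_j$ by
\[
\sum_{j=0}^{n-1}y_jt^j=\sum_{k=1}^n(x_1-t)\dotsm(x_{k-1}-t)\,\omega_k .
\]
On the right, $s_i$ fixes each term with $k\ne i,i+1$. It also fixes the sum of the other
two, because it fixes $\omega_i+(x_i-t)\omega_{i+1}$. Since $y_j$ is $(-1)^j\omega_{j+1}$
plus a $\Pol_n$-combination of later $\omega$'s, we get the first equality. The $s_i$ and
$T_i$ act on its first factor only, which gives the second.
\end{proof}

Thus $S_n$ acts on $R_n$. By (N1), the $T_w$ form a basis of $A_n$ as a left and as a
right $R_n$-module, and
\[
A_n\subset K_n\rtimes S_n,\qquad\text{where }
K_n=\bQ(x_1,\dots,x_n)\otimes\bV(\omega_1,\dots,\omega_n).
\]
The evident inclusion $K_n\rtimes S_n\subset K_{n+1}\rtimes S_{n+1}$ restricts to the
inclusion $A_n\subset A_{n+1}$ that adds a strand on the right.

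For a given $n$ we write
\[
\xi=x_{n+1},\qquad\omega=\omega_{n+1},\qquad
\tau_a=T_{n-1}\dotsm T_a\quad(1\le a\le n,\ \tau_n=1),
\]
and we let $B=\bigoplus_{w\in S_n}R_{n+1}T_w$ be the subalgebra of $A_{n+1}$ generated by
$A_n$, $\xi$ and $\omega$. As $S_n$ fixes $\xi$ and $\omega$, both are supercentral in
$B$, and
\[
B=A_n[\xi]\oplus A_n[\xi]\,\omega .
\]

\begin{lem}\label{lem:free}
The elements $1,T_n\tau_1,\dots,T_n\tau_n$ form a basis of $A_{n+1}$ as a left
$B$-module. As a left or as a right $A_n$-module, $A_{n+1}$ is free of graded rank
\[
r_n=q^{-n}[n+1]\,\frac{1+\pi\lambda^2q^{2m-2n}}{1-q^2}.
\]
\end{lem}

\begin{proof}
The shortest representatives of the cosets in $S_n\backslash S_{n+1}$ are $1$ and the
$s_n\dotsm s_a$, which gives the first claim. The elements $\xi^p\omega^e$, with $p\ge0$
and $e\in\{0,1\}$, form a basis of $B$ over $A_n$, which gives the rank. The argument on
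the right is symmetric.
\end{proof}

\section{Categorical $\slt$-action}

\subsection{Categorical $\slt$-commutator}

Since $T_n$ commutes with $A_{n-1}$, there is a map of $(A_n,A_n)$-bimodules
\[
\sigma\colon q^{-2}A_n\otimes_{A_{n-1}}A_n\to A_{n+1},\qquad u\otimes v\mapsto uT_nv .
\]
For $n=0$ its source is understood to be zero.

\begin{thm}[{\cite[\S3.1]{NV2}}]\label{thm:ses}
For all $m\in\bZ$ and $n\ge0$ there is a short exact sequence of $(A_n,A_n)$-bimodules
\[
0\to q^{-2}A_n\otimes_{A_{n-1}}A_n\xrightarrow{\ \sigma\ }A_{n+1}\longrightarrow
A_n[\xi]\oplus q^{2m-4n}\lambda^2\,\Pi A_n[\xi]\to0 .
\]
\end{thm}

The last term is free over $A_n$ on either side, of graded rank
\[
\chi_n=\frac{1+\pi\lambda^2q^{2m-4n}}{1-q^2},
\]
so the sequence stays exact when tensored with a module. Define\footnote{In~\cite{NV2}
the shift on restriction is $q^{2n-m}\lambda^{-1}$. The extra factor $q$ is needed to
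match the shift in $\Q$.}
\[
\F_n=A_{n+1}\otimes_{A_n}(-),\qquad
\E_n=q^{2n-m+1}\lambda^{-1}\Res^{A_{n+1}}_{A_n},\qquad
\Q=(-)\otimes q\Pi\,\bZ[\xi].
\]
Shifting Theorem~\ref{thm:ses} by $q^{2n-m+1}\lambda^{-1}$ gives the commutator relation.

\begin{cor}
There is a natural short exact sequence of functors on $A_n$-modules
\[
0\to\F_{n-1}\E_{n-1}\to\E_n\F_n\to
q^{m-2n}\lambda\,\Q\oplus q^{2n-m}\lambda^{-1}\Pi\Q\to 0 .
\]
\end{cor}

We now prove the theorem. For $n=0$ it is the equality $A_1=B$, so let $n\ge1$.

\begin{lem}\label{lem:sigma}
The map $\sigma$ is injective, and its cokernel is a free left $A_n$-module of graded
rank $\chi_n$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:free} for $n-1$, the source of $\sigma$ has the left $A_n$-basis
$1\otimes x_n^p\omega_n^e\tau_a$, where $p\ge0$, $e\in\{0,1\}$ and $1\le a\le n$. Put
$\eta=s_n(\omega_n)$. By~\eqref{eq:leibniz},
\[
\sigma(1\otimes x_n^p\omega_n^e\tau_a)\equiv\xi^p\eta^e\,T_n\tau_a\pmod B .
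\]
The identity
\[
\xi^p\eta=-\xi^{p+1}\omega+x_n\,\xi^p\omega+\omega_n\,\xi^p
\]
shows that the $\xi^p\eta^e$, together with the single element $\omega$, form a left
$A_n$-basis of $B$: they arise from the basis $\xi^p\omega^e$ by a triangular change with
diagonal entries $\pm1$. By Lemma~\ref{lem:free}, the images under $\sigma$ of our basis
therefore extend to a left $A_n$-basis of $A_{n+1}$ by adjoining
\[
\xi^p\quad(p\ge0),\qquad\omega T_n\tau_a\quad(1\le a\le n),\qquad\xi^p\omega\quad(p\ge0).
\]
The first family has graded rank $1/(1-q^2)$. The other two consist of odd elements of
$\lambda$-degree $2$, with $q$-degrees $2m-4n,\dots,2m-2n-2$ and $2m-2n,\,2m-2n+2,\dots$
respectively. The total is $\chi_n$.
\end{proof}

For $0\le k\le n$ put $f_k=(\xi-x_1)\dotsm(\xi-x_k)$, so that $f_0=1$.

\begin{lem}\label{lem:mu}
There is a surjective map of $(B,B)$-bimodules $\mu\colon A_{n+1}\to q^{-2n}B$ with
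$\mu(T_n)=-f_{n-1}$.
\end{lem}

\begin{proof}
Let $\pr\colon K_{n+1}\rtimes S_{n+1}\to K_{n+1}\rtimes S_n$ delete the terms with
permutation outside $S_n$. This is a map of bimodules over $K_{n+1}\rtimes S_n$, an
algebra that contains $B$ and in which $f_n$ is central. So $\mu(u)=f_n\pr(u)$ defines a
map of $(B,B)$-bimodules on $A_{n+1}$, and by~\eqref{eq:T}
\[
\mu(1)=f_n,\qquad\mu(T_n)=\frac{f_n}{x_n-\xi}=-f_{n-1}.
\]
By Lemma~\ref{lem:free}, $1$ and $T_n$ generate $A_{n+1}$ as a $(B,B)$-bimodule. Hence
$\mu$ raises the $q$-degree by $2n$, and its image is a two-sided ideal $I$ of $B$
containing $f_{n-1}$.

For $1\le k<n$ we have $s_k=1-(x_k-x_{k+1})T_k\in B$, and~\eqref{eq:leibniz} gives
\[
T_kf_k-s_kf_ks_kT_k=\partial_k(f_k)=-f_{k-1}.
\]
Thus $f_k\in I$ implies $f_{k-1}\in I$. Descending from $k=n-1$ we obtain $1\in I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ses}]
Let $B_{<n}=\bigoplus_{p<n}A_n\xi^p$, an $(A_n,A_n)$-subbimodule of $B$. Since $f_{n-1}$
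has degree $n-1$ in $\xi$, we have $\mu\sigma(u\otimes v)=-uf_{n-1}v\in B_{<n}$. So $\mu$
induces a surjection of bimodules
\[
\coker\sigma\twoheadrightarrow q^{-2n}(B/B_{<n})
\cong q^{-2n}\bigl(A_n[\xi]\,\xi^n\oplus A_n[\xi]\,\omega\bigr)
\cong A_n[\xi]\oplus q^{2m-4n}\lambda^2\,\Pi A_n[\xi].
\]
By Lemma~\ref{lem:sigma}, $\sigma$ is injective and both ends are free left $A_n$-modules
of graded rank $\chi_n$. In each degree they are therefore free abelian groups of the same
finite rank, so the surjection is an isomorphism.
\end{proof}

\begin{rem}
The sequence does not split for $n\ge1$. A splitting would give a nonzero $u\in A_{n+1}$
of degree $(2m-4n,2)$ commuting with $x_1,\dots,x_n$. Expanding $u$ in permutations shows
that $u\in K_{n+1}$, and applying $u$ to $1$ shows that $u\in R_{n+1}$. But in
$\lambda$-degree $2$ the ring $R_{n+1}$ starts in $q$-degree $2m-2n$.
\end{rem}

\subsection{The categorification theorem}

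We now work over $\bQ$, in the setting of~\cite[\S3.2]{NV2}. A set of bidegrees $(a,b)$
is \emph{cone bounded}, for the order $0\prec q\prec\lambda$, if there is an $N$ such that
all its elements satisfy $b\ge-N$ and $a\ge-N(1+|b|)$. Series with cone bounded support
form the ring $\bZ_\pi\pp{q,\lambda}$, where $\bZ_\pi=\bZ[\pi]/(\pi^2-1)$, and the field
$\bQ\pp{q,\lambda}$. Let $\cM_n$ be the category of $A_n$-modules that have cone bounded
support and are finite-dimensional in each degree.

The topological Grothendieck group $\bG(\cM_n)$ is the Grothendieck group of $\cM_n$
modulo the relations $[M]=[\bigoplus_kM_k/M_{k+1}]$, one for each filtration
$M=M_0\supset M_1\supset\dotsb$ with $\bigcap_kM_k=0$. The ring $\bZ_\pi\pp{q,\lambda}$
acts on it through direct sums of shifts.

The Verma module $M(\lambda q^m)$ over $\bQ\pp{q,\lambda}$ has the canonical basis
$v_0,v_1,\dotsc$, with $Ev_0=0$ and
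\begin{equation}\label{eq:verma}
Kv_n=\lambda q^{m-2n}v_n,\quad Fv_n=[n+1]v_{n+1},\quad
Ev_{n+1}=\frac{\lambda q^{m-n}-\lambda^{-1}q^{n-m}}{q-q^{-1}}\,v_n .
\end{equation}
The dual canonical basis is dual to this one for the Shapovalov form. This is the bilinear
form for which distinct weight spaces are orthogonal, $(v_0,v_0)=1$, and
$(Fu,v)=(u,q^{-1}KEv)$.

Let $\fm$ be the ideal of $\Sym_n\otimes\bV(y_0,\dots,y_{n-1})$ generated by the
elementary symmetric polynomials and the $y_j$. Its elements are supercentral in $A_n$.
Put $P_n=q^{-n(n-1)/2}R_n$ and $L_n=P_n/\fm P_n$. By (N2) and Lemma~\ref{lem:tensor},
\begin{equation}\label{eq:matrix}
A_n\cong\bigoplus_{[n]!}P_n,\qquad A_n/\fm A_n=\End_\bQ(L_n),\qquad\gdim L_n=[n]! .
\end{equation}

\begin{thm}[{\cite[\S3.2]{NV2}}]\label{thm:cat}
The functors $\F_n$ and $\E_n$, together with the shift $K=\lambda q^{m-2n}$ on $\cM_n$,
induce an action of $U_q(\slt)$ on
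\[
\bigoplus_{n\ge0}\bG(\cM_n)\otimes_{\bZ_\pi\pp{q,\lambda}}\bQ\pp{q,\lambda},
\qquad\text{where }\pi\mapsto-1 .
\]
This representation is isomorphic to $M(\lambda q^m)$. The isomorphism takes the classes
of the indecomposable projectives $P_n$ to the canonical basis, and the classes of the
simples $L_n$ to the dual canonical basis.
\end{thm}

\begin{lem}\label{lem:G0}
Graded dimension is an isomorphism $\bG(\cM_n)\cong\bZ_\pi\pp{q,\lambda}$. Up to shifts,
$L_n$ is the only simple object of $\cM_n$ and $P_n$ is the only indecomposable
projective.
\end{lem}

\begin{proof}
Graded dimension respects the defining relations of $\bG$. Let $M\in\cM_n$. The ideals
$\fm^k$ lie in $\lambda$-degrees $0,\dots,2n$. Their lowest $q$-degrees tend to infinity
with $k$, because a product of more than $n$ of the $y_j$ vanishes. In each
$\lambda$-degree $M$ is bounded below in $q$-degree, so $\bigcap_k\fm^kM=0$.
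By~\eqref{eq:matrix}, $\bigoplus_k\fm^kM/\fm^{k+1}M$ is a direct sum of shifts of $L_n$.
As $[n]!$ is invertible, $[M]=(\gdim M/[n]!)\,[L_n]$, and the first claim follows.

We have also shown that $M\ne\fm M$ when $M\ne0$. So $P_n$ is indecomposable, and every
nonzero $M$ maps onto a shift of $L_n$. If $M$ is projective, this map lifts to a shift of
$P_n$. The lift has a cokernel $C$ with $C=\fm C$, so it is onto and splits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cat}]
By Lemma~\ref{lem:free}, $\F_n$ is exact and multiplies graded dimensions by $r_n$.
Restriction is exact and preserves them. By Lemma~\ref{lem:G0} both functors descend to
$\bG$, where they can be computed from graded dimensions. From~\eqref{eq:matrix} we get
$[n+1]\gdim P_{n+1}=r_n\gdim P_n$. Hence
\[
[\F_nP_n]=[n+1]\,[P_{n+1}],\qquad
[\E_nP_{n+1}]=q^{n-m+1}\lambda^{-1}\,\frac{1+\pi\lambda^2q^{2m-2n}}{1-q^2}\,[P_n].
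\]
At $\pi=-1$ these are the formulas~\eqref{eq:verma}. Write $\sdim$ for $\gdim$ at
$\pi=-1$. Then $\sdim P_n\ne0$, since $r_0,\dots,r_{n-1}$ remain nonzero. So the $[P_n]$
form a basis, and $[P_n]\mapsto v_n$ is the required isomorphism.

The operator $q^{-1}KE$ is induced by unshifted restriction. Therefore
$(F^nv_0,[M])=\sdim M$ for every $M\in\cM_n$. Since $F^nv_0=[n]!\,v_n$ and
$\sdim L_n=[n]!$, we conclude that $(v_n,[L_n])=1$.
\end{proof}

\section{2-Verma modules}

Let $\Bbbk$ be a field of characteristic $0$, and take $A_k$ over $\Bbbk$. Consider a
$\Bbbk$-linear 2-Verma module of highest weight $c+m$ in the sense of~\cite[\S4]{NV2},
with $\E$ normalized as in Section~3. We take $c$ to be formal; for $c\in\bZ$ one forgets
the $\lambda$-grading and argues in the same way. We use only the following part of the
structure, all of it compatible with shifts.
\begin{enumerate}
\item There are bigraded $\Bbbk$-linear supercategories $\cC_n$ ($n\ge0$), of weight
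$c+m-2n$, and functors $\F\colon\cC_n\to\cC_{n+1}$ with right adjoints $\G$. We set
$\G=0$ on $\cC_0$.
\item For $X\in\cC_n$ there is a kernel--cokernel pair
$q^{-2}\F\G X\to\G\F X\to\bigoplus_{\chi_n}X$, and this direct sum is also a product.
\item The superalgebra $A_k$ acts faithfully on the functor $\F^k\colon\cC_0\to\cC_k$.
\end{enumerate}
Write $\HOM$ and $\END$ for the spaces of morphisms of all degrees and parities. An object
$\bM\in\cC_0$ determines algebra maps
\[
\Phi_k\colon A_k\otimes\END(\bM)\to\END(\F^k\bM).
\]
The uniqueness statement in~\cite[\S4]{NV2} asserts that, for $\bM$ projective, the
comparison functor $A_k\mapsto\F^k\bM$ is fully faithful. This amounts to the bijectivity
of all the $\Phi_k$. The argument there takes injectivity from~(3), but an action can be
faithful on a functor without being faithful on one of its values.

\begin{exe}\label{ex:counter}
Start from the standard 2-Verma module $\cM_n$ of~\cite[\S4]{NV2}, and let the functors
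act componentwise on $\cC_n=\cM_n\times\cM_n$. Let $A_k$ act as usual on the first factor.
On the second factor let it act through the endomorphism of $A_k$ that kills the
$\omega_i$ and is the identity on $\nh_k$. The action is faithful because of the first
factor, and the other axioms do not involve it. The object $\bM=(0,A_0)$ is projective,
yet $\Phi_1(\omega_1\otimes1)=0$.
\end{exe}

\begin{thm}\label{thm:unique}
Let $\bM\in\cC_0$ be any object such that $\END(\bM)$ is cone bounded and
finite-dimensional in each degree.
\begin{enumerate}
\item[(a)] If $\Phi_k$ is injective, then it is bijective.
\item[(b)] If $\END(\bM)=\Bbbk$ and every object of $\cC_0$ is a quotient of a direct sum
of shifts of $\bM$, then every $\Phi_k$ is bijective.
\end{enumerate}
\end{thm}

\begin{proof}
For $X\in\cC_n$ put $d_n(X)=\gdim\HOM(\F^n\bM,X)$. We allow infinite coefficients and
compare series coefficientwise. Adjunction gives $d_{n+1}(Y)=d_n(\G Y)$, and ranks in
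Theorem~\ref{thm:ses} give $r_n=q^{-2}r_{n-1}+\chi_n$, with $r_{-1}=0$. We claim that
$d_{n+1}(\F X)\le r_n\,d_n(X)$ for all $X\in\cC_n$. Indeed, by~(2), left exactness of
$\HOM$ and induction on $n$,
\begin{align*}
d_{n+1}(\F X)=d_n(\G\F X)&\le q^{-2}d_n(\F\G X)+\chi_n\,d_n(X)\\
&\le q^{-2}r_{n-1}\,d_{n-1}(\G X)+\chi_n\,d_n(X)=r_n\,d_n(X),
\end{align*}
where the terms containing $\G X$ are absent for $n=0$. Consequently
\[
\gdim\END(\F^k\bM)\le r_{k-1}\dotsm r_0\,\gdim\END(\bM)
=\gdim\bigl(A_k\otimes\END(\bM)\bigr).
\]
The right-hand side has finite coefficients, which proves (a).

For (b), note that $\F^k$ is a left adjoint, so it preserves direct sums and epimorphisms.
An element of $A_k$ that acts by zero on $\F^k\bM$ thus acts by zero on $\F^kX$ for every
$X\in\cC_0$, and vanishes by~(3). So $\Phi_k$ is injective, and (a) applies.
\end{proof}

\end{document}
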